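# The Floer barcode of a surface homeomorphism with finitely many fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joly associated a barcode to each transverse foliation of a Hamiltonian homeomorphism of a surface, and showed that it is the Floer barcode for C²-small autonomous diffeomorphisms. We prove this equality for every Hamiltonian homeomorphism of a closed surface of positive genus whose contractible fixed points form a finite unlinked set. This answers a question of Joly. Without the unlinkedness assumption, we determine all endpoints of the Floer barcode. In positive genus, this removes the smoothability hypothesis from a theorem of Le Roux, Seyfaddini and Viterbo.

## 1. Introduction

Let (Σ,ω) be a closed connected surface of genus at least one with an area form. Let f be a Hamiltonian homeomorphism, that is, a uniform limit of Hamiltonian diffeomorphisms. We assume throughout that the set Y of contractible fixed points of f is finite. We write ind(f,y) ≤ 1 for the Lefschetz index and A_f: Y → ℝ for the action, which is defined up to a constant (§2.2).

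Two barcodes are attached to f.

- The **Floer barcode** B(f) is defined up to a shift as the limit of the barcodes of smooth approximations [LSV].
- **Joly's barcode** β_F is computed from a maximal isotopy I and a Le Calvez foliation F positively transverse to I. It uses only the actions, the indices, and the graph of leaves of F [J]. We recall it in §5.1.

### Previous results

Joly proved that β_F depends only on I [J, Thm 1.5]. He proved that β_F = B(f) when f is a C²-small autonomous diffeomorphism [J, Thms 1.3 and 1.7]. He asked whether equality holds for homeomorphisms with a finite unlinked fixed point set [J, Question 3.14]. For nondegenerate smooth Hamiltonians, Connery-Grigg [CG] related the two theories by building transverse foliations out of Floer cylinders.

For homeomorphisms, Le Roux, Seyfaddini and Viterbo [LSV] proved that B(f) has Σ_y |ind(f,y)| endpoints, provided f is *smoothable*. This means that f is a limit of Hamiltonian diffeomorphisms with the same contractible fixed points. They proved smoothability when no contractible fixed point has local rotation set [0,1] modulo integers, and conjectured it in general.

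### New results

**Theorem A.** Suppose that Y is unlinked, so that some isotopy I from the identity to f fixes every point of Y. Then B(f) = β_F, up to a shift, for every foliation F positively transverse to I.

No smoothness, smoothability, smallness or nondegeneracy is assumed. Actions may coincide, and F may have saddle connections.

**Theorem B.** Whether or not Y is unlinked, B(f) is finite. Up to a shift, its multiset of finite endpoints consists of the numbers A_f(y), y ∈ Y, each taken |ind(f,y)| times.

**Corollary C.**

1. The number Σ_y |ind(f,y)| is a weak conjugacy invariant, in the sense of [LSV], among all Hamiltonian homeomorphisms of Σ with finitely many contractible fixed points.
2. Suppose that no point of Y has index 0. Let F be transverse to a maximal isotopy whose singular set X is contained in Y. Then β_F = B(f) up to a shift if and only if X = Y.

We do not treat the sphere; Joly also assumes π₂ = 0 for Floer theory. We do not determine how the endpoints are paired when Y is linked, and we bypass the smoothability conjecture rather than prove it.

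### Method

Smoothing f near a point of index 1 may create many fixed points, with uncontrolled actions. We construct two smoothings. In one, the new fixed points wind negatively around the old point; in the other they wind nonnegatively. We show that the two smoothings are spectrally close even after a large amount of area is inserted at the old point. Inserting area separates the Floer complex according to winding numbers, and it follows that the new points contribute only short bars.

The use of linking numbers in Floer theory on surfaces is in the spirit of [CG]. The contraction argument in Lemma 7(b) is adapted from the proof of the max formula in [HLS].

### Conventions and standard tools

We use ι_{X_H}ω = dH and the action ∫H dt + ∫u\*ω. Thus flows turn counterclockwise around maxima and cross descending gradient lines positively. Coefficients are ℤ/2. Barcodes are graded so that a C²-small function has its sublevel set barcode. The left and right endpoints of a bar of degree j have degrees j and j+1. We write d for the bottleneck distance, ‖·‖ for the sup norm, and |U| for area. Angles are measured in turns.

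We use two classical facts.

**Extension** (Schoenflies and [OU]). Given two closed discs of equal area with boundaries of measure zero, every homeomorphism between their boundaries extends to an area-preserving homeomorphism. This also applies to annuli cut along arcs of measure zero.

**Approximation** ([Oh, Si, Fa]). An area-preserving homeomorphism compactly supported in an open subsurface is a uniform limit of area-preserving diffeomorphisms compactly supported there. Flux is continuous under such limits. In particular, approximations of a Hamiltonian homeomorphism can be taken Hamiltonian.

## 2. Local dynamics

### 2.1. Polar angles

Fix y ∈ Y. A *lift* of f at y is a lift of its germ to the universal cover of a punctured disc about y. A homeomorphism fixing y and supported in a disc is always given the lift that is the identity outside the disc.

A *polar angle* θ is the real-valued angular coordinate of an orientation-preserving topological polar chart at y. Put

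δ_θ(f) = θ∘f̃ − θ.

This is a function on a punctured neighbourhood of y. For any lifted map, its value at a fixed point is an integer independent of θ, the *winding* of that fixed point.

A *truncation* of f at y is an area-preserving homeomorphism p, supported in a small disc, that agrees with f near y, lifts included. Truncations exist by Extension.

**Lemma 1.** If p preserves a finite measure and Δ is a measurable real function, then ∫(Δ∘p−Δ)⁺ = ∫(Δ∘p−Δ)⁻.

*Proof.* This holds for Δ_n = max(−n, min(Δ,n)). Apply monotone convergence to both sides. ∎

For two polar angles, δ_θ(p) − δ_θ′(p) = Δ∘p − Δ with Δ = θ−θ′. Lemma 1 therefore has two consequences.

- The number Φ(p) = ∫δ_θ(p) ω is the same for all θ for which the integrand is integrable.
- If δ_θ(f) is bounded above and δ_θ′(f) is bounded below near y, then both are integrable near y. Indeed, for a truncation the coboundary is bounded above, hence integrable.

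The number Φ is additive under composition. If p is generated by a Hamiltonian T supported in the disc whose flow fixes y, then Φ(p) = ∫T_t(y) dt.

Consider the following conditions on a lift, for suitable polar angles θ and θ′:

(−) δ_θ(f) < 0 and δ_θ′(f) > −1 near y;

(+) δ_θ(f) > 0 and δ_θ′(f) < 1 near y.

**Lemma 2.**

(a) At every y ∈ Y there are θ and θ′ with δ_θ(f) bounded above and δ_θ′(f) bounded below near y.

(b) If ind(f,y) = 1, some lift satisfies (−).

(c) In the setting of Theorem A, the lift given by I satisfies (−) at every sink of F and (+) at every source.

*Proof.* At a sink of a transverse foliation, take a polar chart whose rays are leaves. Then δ_θ < 0 near the sink. Otherwise the lifted foliation, a nonsingular foliation of the plane, would have a closed transversal or a transversal meeting a leaf twice. Likewise δ_θ > 0 at a source.

Let f̂ be the lift of f to the plane Σ̃ that fixes a point ŷ over y. Its fixed points are the preimages of Y. Their windings around ŷ take finitely many values, because f̂ is isotopic to the identity with bounded trajectories.

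*Claim.* If the integer i is not one of these values, and some value exceeds i, then δ_θ(f) > i near y for some θ. The symmetric statement also holds.

Change the lift so that i = 0. By Le Calvez's theorem [LC1], the annulus Σ̃∖{ŷ} has a nonsingular transverse foliation. A fixed point of positive winding gives a closed transversal of positive winding. Splitting it at its self-intersections gives a simple closed transversal going counterclockwise around ŷ. Let Q be the disc it bounds.

There is no closed leaf in Q, and no leaf in Q homoclinic to ŷ. Such a leaf would bound a region of finite area mapped strictly into itself by f̂ or f̂⁻¹. By Poincaré–Bendixson, every leaf in Q joins ŷ to ∂Q. So ŷ is a source, which proves the claim.

Part (a) follows by taking |i| large. In (c) all windings are 0, so we take θ from F and θ′ from the claim with i = ∓1.

For (b), we use the local theory of [LC2, LR]. Every lift has a locally transverse foliation for which y is a sink, a source or a saddle, and in the last case ind(f,y) ≤ 0. Hence, for each integer i, some angle satisfies δ > i or some angle satisfies δ < i. By (a), the first alternative holds for i ≪ 0 and the second for i ≫ 0. So for some j the first holds at j−1 and the second at j. Change the lift to make j = 0. ∎

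### 2.2. The action

Suppose first that a Hamiltonian homeomorphism g is the identity near Y, and that the points of Y are contractible for g. Then A_g(y) − A_g(y′) is the flux of g through a path from y to y′, that is, the signed area in Σ̃ between the path and its image.

For f itself, choose truncations p_y with disjoint supports, put g = (∏p_y)⁻¹f, and set

A_f(y) = A_g(y) + Φ(p_y).

This is finite by Lemma 2(a). It is independent of the truncations, by additivity. It is the classical action when f is smooth.

It is also the action used by Joly, following Wang [W]. That action is determined by A(x) − A(y) = ∫φ∧I(z) dz for each leaf φ from x to y, where ∧ counts crossings. To compare the two, split the crossing number into the contributions of g, p_x and p_y. The first integrates to A_g(x) − A_g(y). The second is bounded below and differs from δ_θ(p_x) by a coboundary, so it integrates to Φ(p_x) by Lemma 1. Likewise the third integrates to −Φ(p_y).

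### 2.3. Controlled truncations

**Lemma 3.** Suppose that δ_θ(f) is integrable and at most C on a polar disc D about y, where C ≥ 0. Then there are truncations p, with arbitrarily small support and arbitrarily small |Φ(p)|, such that on D

δ_θ(p) ≤ C+2 and δ_θ(p⁻¹f) ≤ C+2.

The symmetric statement holds for lower bounds.

*Proof.* Put θ₁ = θ∘f̃⁻¹, so that θ ≤ θ₁+C on f(D). Let W ⊂ D∩f(D) be a small polar disc with boundary of measure zero. Let ρ be a cutoff with values in [0,1], supported in the interior of W and equal to 1 near y. Then η₀ = θ + ρ(θ₁−θ) satisfies

θ − C ≤ η₀ ≤ θ₁ + C.

Let p₀ be any truncation supported in the interior of W. The function η₀∘p̃₀ equals θ outside a compact annulus. Perturb η₀ by less than 1, within a slightly larger annulus, to obtain η such that η∘p̃₀ is smooth in the polar chart.

Let c be a regular value of η∘p̃₀ such that the ray ℓ = {θ ≡ c} and the set {η ≡ c} have measure zero, congruences being modulo 1. The 1-manifold {η∘p̃₀ ≡ c} agrees with ℓ near both ends of the punctured disc. So it has exactly one component joining the two ends. Let χ be the image of this component under p₀.

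The arc χ is embedded. It has a lift χ̃ ⊂ {η = c} that agrees with ℓ̃ = {θ = c} outside W and with f̃(ℓ̃) near y. By Extension, there is a truncation p supported in W with p̃(ℓ̃) = χ̃.

On χ̃ we have θ < c+C+1, and θ₁ > c−C−1 over f(D). So θ∘p̃⁻¹ − c has no zero on the connected set {θ ≥ c+C+1}. It is positive there, as one sees on distant deck translates. Similarly it is negative on the connected set {θ₁ ≤ c−C−1} over f(D). Applying deck transformations gives

θ − C − 2 ≤ θ∘p̃⁻¹ ≤ θ₁ + C + 2 over f(D).

These are the two required inequalities. They also give |Φ(p)| ≤ ∫_W (|θ₁−θ| + C + 2) ω, which tends to 0 as W shrinks. ∎

**Lemma 4.** If ind(f,y) ≠ 1, then f can be modified in an arbitrarily small disc about y so that it becomes smooth near y, keeps the same fixed points, and has arbitrarily close actions.

*Proof.* Apart from the assertion about actions, this is the local smoothing theorem of [LSV, §6].

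Use Lemmas 2(a) and 3 to choose truncations p and p′, supported in a small disc U, with |Φ(p)| and |Φ(p′)| small. They satisfy δ_θ(p) < n and δ_θ′(p′) > −n, for an integer n ≥ 1 independent of U. Perform the smoothing f′ = hf in a disc V on which p = p′ = f.

Then hp is a truncation of f′, and the action of y changes by Φ(hp) − Φ(p). The fixed points of hp other than y lie outside V, so they have winding less than n. Points near ∂U have winding 0.

Franks' theorem ([Fr]; see also [LC1]) says that an area-preserving homeomorphism of an open annulus of finite area, isotopic to the identity, has a fixed point of winding n if it has recurrent points with rotation numbers on both sides of n. Hence the mean rotation number Φ(hp)/|U| is at most n. The change of action is therefore at most n|U| + |Φ(p)|. Using p′ gives the lower bound. ∎

## 3. Floer theory with inflated discs

Fix a nonempty finite set E ⊂ Σ, a base point e₀ ∈ E, and rationally independent weights w_e ∈ [1,2]. Fix a Darboux chart at each e ∈ E; "round" and "radial" refer to these charts. Let D_e be a small round disc about e. Let σ_e ≥ 0 be a radial 2-form of integral 1 supported in D_e. For M ≥ 0 put

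ω_M = ω + M Σ_e w_e σ_e.

Call g ∈ Ham(Σ,ω) *admissible* if it is the identity near each D_e and the points of E are contractible fixed points. Then g preserves ω_M with zero flux, so g ∈ Ham(Σ,ω_M).

Normalize actions to vanish at e₀. By the description of action as flux, the ω_M-action of a contractible fixed point z is

A_M(z) = A(z) + M w·λ(z), with λ(z) ∈ ℤ^E.

Here λ_e(z) is the σ_e-flux through a path from z to e₀. We call λ(z) the *class* of z. It is locally constant on the set of contractible fixed points, so it takes finitely many values.

A Hamiltonian T is *flat* if each T_t is constant near each D_e. Its flow is then the same for all ω_M. For its time-one map φ_T, the number λ_e(z) is the degree over e of a disc capping the orbit of z.

Let c_M be the spectral invariant of the fundamental class on (Σ,ω_M) [Sc]. For flat T, let T̄ generate the inverse flow, and put

ν(T) = limsup_{M→∞} max(|c_M(T)|, |c_M(T̄)|).

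We have ν(T) ≤ ‖T‖. Since c_M(T) + c_M(T̄) ≥ 0, the absolute values can be dropped, so ν is subadditive under composition. The product argument of Kislev and Shelukhin [KS] gives, for any Hamiltonian H on (Σ,ω_M),

d(B(T#H), B(H)) ≤ max(|c_M(T)|, |c_M(T̄)|). (1)

### 3.1. Splitting by classes

Let g be admissible. Let g̃ be a C^∞-close nondegenerate Hamiltonian perturbation that is a small rotation near each D_e. It is again Hamiltonian for every ω_M.

Define its Floer complex (C,∂), on contractible fixed points, by counting holomorphic strips with periodicity twisted by g̃ [DS]. On a surface, all positive area forms have the same compatible complex structures. So the graded complex (C,∂) is independent of M; only its filtration A_M varies.

We have A_M = A + M w·λ̃, where λ̃(z) is close to an integer vector λ(z), with error tending to 0 as g̃ → g. A holomorphic strip u from z to z′ satisfies

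λ̃_e(z) − λ̃_e(z′) = ∫u\*σ_e ≥ 0.

Hence ∂ = ∂₀ + ∂₁, where ∂₀ preserves λ, and every term of ∂₁ lowers w·λ by at least 1 and lowers A_M by at least M/2.

Let C^λ be the span of the generators of class λ, with differential ∂₀ and filtration A. Let C_{<0} ⊂ C_{≤0} ⊂ C be the subcomplexes defined by the sign of w·λ. Put C_{>0} = C/C_{≤0}. By rational independence, C_{≤0}/C_{<0} = C⁰.

**Lemma 5.** As g̃ → g, the barcode of C^λ converges to a barcode B^λ(g), with the following properties.

(a) For large M, its shift by M w·λ is the Floer barcode of (g,ω_M) in an action window containing exactly the fixed points of class λ. In particular, the endpoints of B^λ(g) are actions A(z) of such points.

(b) For flat T, d(B^λ(φ_T g), B^λ(g)) ≤ ν(T) + |∫T_t(e₀) dt|.

*Proof.* The actions A and the classes λ are uniformly bounded for g̃ near g. For large M, the values of A_M therefore fall into widely separated groups, one for each class. So C^λ is the subquotient of (C,A_M) in a window, up to the shift and an error that tends to 0 as g̃ → g.

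The barcode in a window is read off from the full barcode. Bars with both endpoints in the window are kept. A bar with exactly one endpoint in the window gives an infinite bar starting there, in the degree of that endpoint. This operation does not increase distances when all endpoints stay far from the ends of the window.

Since B(g̃,ω_M) → B(g,ω_M), we obtain the convergence and (a). Part (b) follows from (1); its last term accounts for the normalization at e₀. ∎

**Lemma 6.** Let m > 0, and filter C, C_{<0} or C_{>0} by A_m. The barcodes for ∂ and for ∂₀ have the same bars of length less than m/2. Their remaining bars have the same endpoints, counted with multiplicity and degree.

*Proof.* The multiplicity of a bar (a,b] is determined by the filtered subquotient spanned by the generators with action in [a,b]. If b−a < m/2, then ∂ = ∂₀ on this subquotient. For either differential, the multiset of all endpoints is the multiset of actions of the generators. ∎

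### 3.2. Two spectral estimates

Let U be a round disc about e that contains D_e and meets no other D_{e′}. Let 𝒢(U) be the group of area-preserving diffeomorphisms compactly supported in U∖D_e whose lift is the identity near D_e. Each k ∈ 𝒢(U) is generated by a flat Hamiltonian supported in U. The value of ν on such a Hamiltonian depends only on k, and we denote it ν(k).

**Lemma 7.** Let k, o ∈ 𝒢(U), and let n ≥ 1 be an integer.

(a) If all fixed points of k have winding less than n, or all have winding greater than −n, then ν(k) ≤ |Φ(k)| + 2n|U|.

(b) If k is supported inside a round circle about e and o is supported outside it, then ν(k) ≤ ν(ko) + 2|Φ(k)| + |Φ(o)|.

*Proof.* For a flat Hamiltonian supported in U, an orbit of winding i has ω_M-action A + M w_e i. The invariant c_M is an action and is bounded independently of M. So for large M it is the action of an orbit of winding 0.

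(a) Consider the first case. Choose a radial flat Hamiltonian R supported in U, with rotation number in [−n,0]. Require this number to be nonzero exactly on an open annulus, and equal to −n on an annulus containing the support of k. Then ‖R‖ ≤ n|U|.

The fixed points of φ_R k with winding 0 form an inner disc and an outer region. Their actions are Φ(k) + R(e) and 0. Hence ν(φ_R k) ≤ |Φ(k)| + n|U|, and subadditivity concludes. The second case is symmetric.

(b) Compose k and o with radial twists, supported on the same sides of the circle and generated by Hamiltonians of norms |Φ(k)| and |Φ(o)|. This reduces the claim to the inequality ν(k) ≤ ν(ko) when both fluxes vanish. In that case k and o are generated by Hamiltonians T₁ and T₂ compactly supported in two disjoint round annuli.

Let (a,ϑ) be area-angle coordinates on the outer annulus, and let a₀ be a value of a there. For 0 < s ≤ 1 put

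T₂^s(t,a,ϑ) = s T₂(t, a₀ + (a−a₀)/s, ϑ),

and put T₂⁰ = 0. This contraction conjugates the flows. It multiplies the actions of orbits of winding 0 by s, and keeps the other ω-actions bounded uniformly in s.

For large M, the function c(s) = c_M(T₁+T₂^s) therefore takes values in S₁ ∪ sS₂. Here S_j is the set of actions of orbits of T_j with winding 0, a compact set of measure zero.

The function c is continuous on [0,1] and locally Lipschitz on (0,1]. Almost everywhere on {c ∈ S₁} we have c′ = 0. Almost everywhere on {c/s ∈ S₂} we have c′ = c/s. So cc′ ≥ 0 almost everywhere, and |c(0)| ≤ |c(1)|. The same argument applies to the inverses. ∎

**Lemma 8.** If admissible maps g_n converge uniformly to f and m_n → 0, then B(g_n,ω_{m_n}) → B(f) up to shifts. The discs D_e and the forms σ_e may depend on n.

*Proof.* Fix reference forms σ_e⁰ of the same kind. A radial diffeomorphism carries ω_m to ω + mΣw_eσ_e⁰. It changes the area coordinate by at most 2m, so it is uniformly close to the identity. A small Moser isotopy carries the latter form to a multiple of ω, with factor tending to 1. The conjugated maps lie in Ham(Σ,ω) and converge to f. Now use the C⁰-continuity of barcodes [LSV]; its graded form also follows from (1) and [Se]. ∎

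## 4. The approximation

Let E ⊂ Y be nonempty and contain all points of index 1. At each e ∈ E, fix a lift satisfying (−) or (+). We state everything for (−); for (+), reverse all inequalities on windings. Normalize A_f(e₀) = 0.

**Proposition 9.** For every small ε > 0 there are round discs D_e ⊂ U_e of diameter less than ε, an admissible g that is ε-close to f, and maps k_e ∈ 𝒢(U_e), with the following properties.

(i) The points of Y are contractible fixed points of g, and |A_g − A_f| < ε on Y. Outside the discs U_e, the contractible fixed points of g are exactly those of Y∖E, with unchanged indices.

(ii) In U_e, the fixed points of g of winding 0 form, together with e, a closed disc Z_e. Near Z_e, the map g is a twist in smooth polar coordinates. All other fixed points of g in U_e have negative winding.

(iii) All fixed points of k_e g in U_e have nonnegative winding.

(iv) ν(k_e) + |Φ(k_e)| < ε.

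Windings refer to the lift that is the identity near e. Away from e, this lift converges to the chosen lift of f as ε → 0.

*Proof.* By Lemma 4, we may assume that f is smooth near Y∖E. We carry out the following construction at each e ∈ E. "Small" means as small as needed in terms of ε.

*Step 1: four truncations.* Let U = U_e be a small round disc on which (−) holds. Apply Lemma 3 with θ and with θ′ to get truncations p and p′ supported in U.

Choose in U a circle about e of the θ-chart. Near it, δ_θ(f) ≤ −2η for some η > 0. Approximate the circle, as a parametrized curve, by a smooth one. Take a collar N of the smooth curve so thin that θ increases by less than η along every clockwise arc of its parallel circles.

Similarly choose a collar N′ on which δ_θ′(f) ≥ −1+2η′, and in which θ′ decreases by less than η′ along counterclockwise arcs.

Next choose a round disc V such that V̄ ∪ f⁻¹(V̄) lies inside both collars, and p = p′ = f near f⁻¹(V̄). Apply Lemma 3 again, with θ and θ′, to get truncations q and q′ supported in V. We may take Φ small for all four truncations. Put

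P = q⁻¹p, P′ = q′⁻¹p′, k = q′⁻¹q, o = p′p⁻¹.

These maps are the identity near e, lifts included, and have small Φ. The map k is supported in V, and o is the identity near V̄. Hence P′ = koP.

Lemma 3 gives, on U,

δ_θ(q⁻¹f) ≤ 2, δ_θ′(q′⁻¹f) ≥ −3, δ_θ(P) ≤ 2, δ_θ′(P′) ≥ −3. (2)

For the third inequality, note that P = q⁻¹f on f⁻¹(V) and P = p elsewhere. The fourth is similar.

*Step 2: two twists.* Let O be a disc about e on which all the maps in (2) are the identity. Choose smooth area-preserving polar coordinates centred at e whose circles include the parallel circles of N.

In these coordinates, let τ be a twist whose rotation number lies in [−4,0]. We require this number to vanish exactly on a small closed disc Z_e ⊂ O and beyond the outer boundary of N. We also require it to equal −4 on an annulus extending from a circle inside O to the inner boundary of N.

Define τ′ in the same way using N′, with rotation number in [0,4]. Choose D_e inside both inner fixed discs. Then τ, τ′ ∈ 𝒢(U), and for both of them ν and |Φ| are at most 4|U|.

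*Step 3: smoothing.* Approximate (∏_e q_e)⁻¹f by a Hamiltonian diffeomorphism g₁, leaving it unchanged near Y and on the discs O. Approximate k, o and P by elements k₁, o₁ and P₁ of 𝒢(U), with k₁ supported in V and o₁ supported outside V̄. Put P₁′ = k₁o₁P₁.

For sufficiently close approximations, the inequalities (2) hold with an error less than 1. They therefore hold exactly at fixed points, where δ is an integer.

Lemma 7(a), with n = 4, shows that ν(P₁) and ν(P₁′) are small. Hence ν(k₁o₁) is small. By Lemma 7(b), ν(k₁) is small. Define

g = (∏_e τ_e) g₁ and k_e = τ′k₁τ⁻¹.

Property (iv) follows. Property (i) follows from the definition of A_f, the continuity of flux, and the absence of contractible fixed points of f away from Y.

*Step 4: fixed points in U.* If τg₁(z) = z, then z and g₁(z) lie on the same invariant circle of τ, or coincide outside its support. There are four cases.

- Beyond N, there are no fixed points, since g₁ is close to f.
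- In N, the winding is negative, by the choice of N.
- Where τ makes −4 turns, z is fixed by g₁, and its winding for g is at most 2−4.
- In the remaining disc g₁ is the identity, so the winding is negative except on Z_e.

This proves (ii). Near e we have k_e g = τ′k₁g₁, and k₁g₁ approximates q′⁻¹f. The same four cases give: no fixed points; winding greater than −1; winding at least −3+4; and winding at least 0. This proves (iii). ∎

Write 1_e for the basis vectors of ℤ^E. A fixed point z ∈ U_e of winding i has class

λ(z) = λ(e) + i·1_e. (3)

Composing with k_e changes neither the classes of the points of Y nor the fixed points outside U_e. The classes λ(y), for y ∈ Y, are sums and differences of linking numbers of f, with self-linking prescribed by the chosen lifts. So they are independent of ε when ε is small.

**Proposition 10.** For each λ ∈ ℤ^E there is an admissible g^λ such that

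d(B^λ(g), B^λ(g^λ)) ≤ |E|ε,

and whose contractible fixed points of class λ are exactly:

- the points y ∈ Y∖E with λ(y) = λ;
- the discs Z_e with λ(e) = λ.

Near these sets g^λ = g, and their actions are within 2ε of the corresponding values of A_f.

*Proof.* Let S be the set of e ∈ E with λ_e < λ_e(e); at points of type (+), reverse this inequality. Put g^λ = (∏_{e∈S} k_e) g. The estimates follow from (i), (iv) and Lemma 5(b).

If e ∈ S, then by (iii) and (3) no fixed point in U_e has class λ. If e ∉ S, then by (ii) and (3) a fixed point in U_e of class λ must have winding 0, so it lies in Z_e. Finally, λ(e) = λ implies e ∉ S. ∎

From now on we put **m = √ε**. We take g̃ so close to g that all errors caused by the perturbation are less than ε.

## 5. Proof of Theorem A

### 5.1. Joly's barcode is a sublevel set barcode

Let F be transverse to a maximal isotopy with singular set X ⊂ Y. We recall the following from [J, §2]. Each leaf joins two singularities, and A = A_f strictly decreases from the first to the second. The singularities are sinks, sources and saddles. At a saddle, ind(F,x) = ind(f,x) ≤ 0.

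Consider the graph on X whose edges are the connections by leaves. The barcode β_F consists of the following bars [J, §4].

- The bars (min A,∞) and (max A,∞).
- The finite bars recording mergers of components of the subgraphs {A < t} as t increases. At a merger, the oldest component survives.
- The finite bars recording mergers of components of the subgraphs {A > t} as t decreases.
- For each t, a number of bars (t,∞). This number is the sum of |ind(F,x)| over the saddles of action t, minus the number of bars of the two preceding kinds produced by mergers at t.

Let a₀ < … < a_r be the values of A, and choose b_i ∈ (a_{i−1},a_i).

**Lemma 11.** There is a continuous function K that equals A on X and strictly decreases along leaves. Put Σ_i = {K ≤ b_i}, with Σ₀ = ∅ and Σ_{r+1} = Σ. Then β_F is the barcode of the filtration in which Σ_{i+1} appears at a_i. It has Σ_{x∈X} |ind(F,x)| endpoints.

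*Proof.* By Whitney's theorem, F is the orbit foliation of a continuous flow. The level sets of A form a Morse decomposition. By Conley [Co], for each i there is a continuous h_i: Σ → [0,1] with the following properties: it is 0 on {A < b_i}, it is 1 on {A > b_i}, it is nonincreasing along leaves, and it strictly decreases along leaves joining the two sets. Take K = a₀ + Σ(a_i − a_{i−1})h_i. Flow boxes show that each K⁻¹(b_i) is a finite union of circles transverse to F.

The stable set of each component of the subgraph {A < b_i} is open [J, §5.1]. These stable sets partition Σ_i, and each meets Σ_i in a connected set. So the components of Σ_i correspond to those of the subgraph. The same holds for superlevel sets.

Hence the bars of degree 0 are (min A,∞) and the first family of finite bars. By duality [CEH], the finite bars of degree 1 are the second family. The only bar of degree 2 is (max A,∞).

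A component of the cobordism between Σ_i and Σ_{i+1} with no lower boundary contains a minimum of K, which is a sink. Conversely, the component containing a sink of action a_i is a disc in its basin. So H₀(Σ_{i+1},Σ_i) has rank equal to the number of sinks of action a_i. Symmetrically, the rank of H₂ is the number of sources.

By Poincaré–Hopf, the rank of H₁(Σ_{i+1},Σ_i) is the sum of |ind(F,x)| over the saddles of action a_i. This rank also counts the bars of degree 0 ending at a_i together with the bars of degree 1 starting there. So the infinite bars of degree 1 are Joly's last family. Adding the three ranks gives the number of endpoints. ∎

We give β_F this grading.

Now assume X = Y. Let E be the set of sinks and sources, with the lifts given by I. By Lemma 2(c), §4 applies.

The map g is isotopic to the identity in Σ∖E. By the assertion about lifts in Proposition 9, it involves no Dehn twist around a point of E. Since g is also Hamiltonian, it is generated by a flat Hamiltonian G. Outside the discs U_e, the trajectories of G are homotopic in Σ∖E to those of I, followed by short paths. In particular, λ(y) = 0 for all y ∈ Y.

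### 5.2. The class zero

**Lemma 12.** For small ε, d(B⁰(g), β_F) ≤ ε.

*Proof.* We first observe that a contractible closed transversal of F has nonzero class. The degree of a capping disc drops along each leaf by the number of crossings. Some leaf is crossed, and it belongs to a chain of leaves from a source to a sink. The degrees at these two points of E differ.

Let Γ be the union of the circles K⁻¹(b_i), oriented positively. In the universal cover of Σ∖Y, being joined by a positively transverse path is an open condition on pairs of points. So there is η > 0 with the following property: for z ∈ Γ, the path I(z) followed by any path of diameter less than η is homotopic in Σ∖Y to a positively transverse path.

Approximate the circles of Γ by smooth parametrized curves, and take thin collars of these. Let H be a smooth function that goes monotonically from a_{i−1} to a_i across the collars at level b_i, has no critical point in their interiors, and is locally constant elsewhere. Then H = A_f on Y. By Lemma 11, the sublevel set barcode of H is β_F. We fix H before choosing ε, so that H is constant on each U_e.

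For s ≥ 0 put g_s = φ_H^s g. Suppose that g_s has a contractible fixed point z in an open collar. Then g(z) and z lie on the same level circle of H. The orbit of z is freely homotopic in Σ∖E to a loop consisting of a path I(z\*) with z\* ∈ Γ, a short path, and a positive arc of Γ. If the collars are close enough to Γ and ε is small, this loop is homotopic to a closed transversal. This holds for all s at once, and it shows that λ(z) ≠ 0.

Outside the open collars, g_s has the same contractible fixed points as g, with the same classes. So its fixed points of class 0 are the saddles and the discs Z_e. Their actions are A_g(y) + sA_f(y).

By Lemma 5, the rescaled barcodes

B_s = B⁰(g_s)/(1+s)

vary continuously in s and have all endpoints within ε of {a₀,…,a_r}. Round each endpoint to the nearest a_i and discard trivial bars. When ε is small compared with the gaps between the a_i, the rounded barcode is locally constant in s, hence constant.

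It remains to find lim_{s→∞} B_s. The orbits of class 0 of φ_H^s are constant. So B⁰(φ_H^s)/s has endpoints in {a₀,…,a_r}, and is therefore independent of s > 0. For small s all contractible orbits have class 0, and Floer homology reduces to the sublevel set homology of sH. Thus B⁰(φ_H^s) = sβ_F for all s > 0.

Finally, g_s = (φ_H^s g φ_H^{−s}) φ_H^s, and the first factor is generated by a flat Hamiltonian of norm ‖G‖. Lemma 5(b) gives

d(B⁰(g_s), sβ_F) ≤ 2‖G‖.

So B_s → β_F. The rounding of B₀ = B⁰(g) is therefore β_F. ∎

### 5.3. Conclusion

For λ ≠ 0, the map g^λ of Proposition 10 has no contractible fixed point of class λ. So all bars of C^λ have length O(ε), uniformly in λ. For small ε, this is less than m/2.

By Lemma 6, all bars of C_{<0} and C_{>0}, for the full differential ∂ and the filtration A_m, also have length O(ε). Consider the chain maps

C ← C_{≤0} → C⁰.

By the long exact sequences, they induce morphisms of persistence modules whose kernels and cokernels have only bars of length O(ε). The induced matching theorem [BL] gives d(B(g,ω_m), B⁰(g)) = O(ε).

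By Lemma 12, d(B(g,ω_m), β_F) = O(ε). Letting ε → 0 and applying Lemma 8 proves Theorem A, including the gradings. ∎

## 6. Proofs of Theorem B and Corollary C

At an isolated fixed point of a Hamiltonian diffeomorphism of a surface, local Floer homology has rank |ind| [LSV, Prop. 56]. Its Euler characteristic is ind. So it lies in even degree if ind = 1, and in odd degrees otherwise.

Let E be the set of points of Y of index 1, with the lifts of Lemma 2(b). This set is nonempty. Otherwise Lemma 4 and Approximation would give a Hamiltonian diffeomorphism with Floer homology only in odd degrees. So §4 applies.

Each disc Z_e is an isolated set of fixed points of g. It can be perturbed to a single nondegenerate elliptic point, so its local Floer homology has rank 1 and even degree.

**Case 1: A_f is injective.** Let κ be the smallest gap between its values.

By Proposition 10 and Lemma 5(a), B^λ(g^λ) is finite. For each y with λ(y) = λ, it has exactly |ind(f,y)| endpoints at a single value within 2ε of A_f(y). Their degrees are those of the local Floer homology of g at y, or at Z_y. There are no other endpoints. In particular, its bars have length at least κ − 4ε.

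Hence the barcode of (C,∂₀,A_m) consists of bars of length O(ε) and bars of length at least m/2. The latter have, for each y, exactly |ind(f,y)| endpoints within O(ε) of

A_f(y) + m w·λ(y),

and no others. By Lemma 6, the same description holds for (C,∂,A_m).

Two endpoints associated with the same y are at distance O(ε) < m/2, so they cannot belong to the same long bar. Since the classes λ(y) are independent of ε, the long bars have length at least κ/2 for small ε.

Let ε → 0. The short bars disappear and the long bars persist. Lemma 8 gives Theorem B in this case. It also shows that the degrees of the endpoints at A_f(y) are those of the local Floer homology of g, for all small ε.

**Case 2: the general case.** Let T be a smooth function that is constant near each point of Y and injective on Y. For small s > 0, the map f_s = φ_T^s f has the same contractible fixed points as f, with the same germs. Its action is A_f + sT up to a constant, which is injective.

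The maps φ_T^s g, with the same k_e, serve as the approximations of Proposition 9 for f_s. They have the same local Floer homology as g. By Case 1, B(f_s) has |ind(f,y)| endpoints at A_f(y) + sT(y), and their degrees are independent of s and T.

Let s → 0 along a sequence on which the pairing of endpoints is constant. Then B(f_s) → B(f). The bars that disappear are those whose two endpoints come from points with the same value of A_f. We must show that there are none.

Let Q_j be the number of disappearing bars of degree j. Then Q_j + Q_{j−1} is the number of endpoints of degree j in B(f_s), minus the number in B(f). This difference is independent of T. Since Q_j = 0 for j ≪ 0, each Q_j is independent of T.

Choose T to be smaller on E than on Y∖E. A disappearing bar of odd degree would have its left endpoint from Y∖E and its right endpoint from E, which this choice excludes. So Q_j = 0 for odd j. Choosing T larger on E than on Y∖E gives Q_j = 0 for even j. No bar disappears, and Theorem B follows. ∎

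**Proof of Corollary C.** The barcode up to shift is a weak conjugacy invariant [LSV]. So part 1 follows from Theorem B.

For part 2, if X = Y, apply Theorem A. Conversely, suppose that β_F = B(f) up to a shift. Counting endpoints with Lemma 11 and Theorem B gives

Σ_{x∈X} |ind(F,x)| = Σ_{y∈Y} |ind(f,y)|.

At a saddle the two indices agree. At a sink or source, |ind(F,x)| = 1 ≤ |ind(f,x)|. Every point of Y∖X contributes at least 1 to the right side. Hence X = Y. ∎
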